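# A short proof of the capacity law for the Landau Hamiltonian outside a compact set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Rozenblum used logarithmic capacity to estimate how fast the Dirichlet eigenvalues of the Landau Hamiltonian outside a compact set approach a Landau level. We give a short proof of their theorem, using the min–max principle, Lagrange interpolation and Gronwall's inequality. It needs neither known asymptotics of Toeplitz operators nor orthogonal polynomials. In a separate section we close the gap between their upper and lower bounds: the capacity asymptotics holds for every compact set.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$. Let $B>0$, $A=\frac B2(-x_2,x_1)$ and
$$h[u]=\int_{\mathbb R^2}|(\nabla-iA)u|^2 .$$
Let $K\ne\emptyset$ be compact. Let $\mathcal H\subset L^2(\mathbb R^2)$ be the completion of $C_0^\infty(\mathbb R^2)$ in the norm $h^{1/2}$, and let $\mathcal D$ be the closure of $C_0^\infty(K^c)$ in $\mathcal H$. The form $h$ on $\mathcal H$ defines the Landau Hamiltonian $X_0$. The same form on $\mathcal D$ defines the Dirichlet operator $X$ in $L^2(K^c)$.

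The spectrum of $X_0$ consists of the eigenvalues $\Lambda_q=(2q+1)B$, $q\ge0$, each of infinite multiplicity. Let $\lambda^q_1\ge\lambda^q_2\ge\dots$ be the eigenvalues of $X$ in $(\Lambda_q,\Lambda_{q+1})$, counted with multiplicity. Part (a) below justifies this enumeration. If the list is finite, continue it by $\Lambda_q$. Put
$$\Delta_q(K)=\limsup_{n\to\infty}\,[n!(\lambda_n^q-\Lambda_q)]^{1/n},\qquad \delta_q(K)=\liminf_{n\to\infty}\,[n!(\lambda_n^q-\Lambda_q)]^{1/n}.$$
Write $\operatorname{Cap}$ for logarithmic capacity, and $\widehat K$ for the union of $K$ and the bounded components of $K^c$.

**Theorem A** (Pushnitski–Rozenblum [PR]). *For every compact $K$ and every $q\ge0$:*

* (a) *The essential spectrum of $X$ is $\{\Lambda_0,\Lambda_1,\dots\}$, and eigenvalues do not accumulate at $\Lambda_q$ from below.*
* (b) $\Delta_q(K)\le\frac B2(\operatorname{Cap}K)^2$.
* (c) *$\delta_q(K)\ge\frac B2(\operatorname{Cap}O)^2$ for every domain $O\subset\widehat K$ with Lipschitz boundary.*
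* (d) *If $K$ is a smooth simple curve, then $\delta_q(K)=\Delta_q(K)=\frac B2(\operatorname{Cap}K)^2$.*

### Previous work

Part (a) goes back to Hornberger and Smilansky [HS]. As far as I know, Theorem A is the best result on this problem, and [PR] contains its simplest proof so far.

That proof obtains compactness of a resolvent difference from Green's formula and elliptic regularity. A block decomposition and an auxiliary Schrödinger operator then reduce the problem to Toeplitz operators. Higher Landau levels are reduced to the lowest one, separately for domains and for curves. The asymptotics at the lowest level comes from Filonov and Pushnitski [FP]. They derive it, following Parfenov [Pa], from the Stahl–Totik theory of general orthogonal polynomials [ST].

Later work on Neumann and Robin conditions [Pe, GKP], on $\delta$-interactions [BEHL] and on Dirac operators [BBM] builds on the same Toeplitz asymptotics.

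### What is new

Section 3 proves all of Theorem A from the textbook facts listed in Section 2. There are three simplifications.

1. The quadratic form of the resolvent difference is a squared distance to $\mathcal D$. This gives compactness and both of the required comparisons.
2. A quadratic function of the resolvent moves the cluster to the top of the spectrum, where the ordinary min–max principle applies.
3. One application of Gronwall's inequality gives the lower bound for all $q$, for domains and curves together. We apply it to a *primitive* of the test polynomial, so that an integral controls a supremum norm. This removes the need for orthogonal polynomials.

Call a set a *Lipschitz arc* if, in some Cartesian coordinates, it is the graph of a Lipschitz function on a compact interval. We deduce both (c) and (d) from the following stronger statement:
$$\delta_q(K)\ge\tfrac B2(\operatorname{Cap}\Gamma)^2\quad\text{for every finite union }\Gamma\subset\widehat K\text{ of Lipschitz arcs.}\tag{$*$}$$

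Section 4 is not needed for Theorem A. It uses more potential theory to prove a sharp result, which appears to be new.

**Theorem B.** *For every compact $K$ and every $q\ge0$,*
$$\lim_{n\to\infty}[n!(\lambda_n^q-\Lambda_q)]^{1/n}=\tfrac B2(\operatorname{Cap}K)^2 .$$
*Moreover, if $\operatorname{Cap}K>0$, then $\dim\ker(X-\Lambda_q)<\infty$.*

The last assertion answers a question in [PR, §1.3]. Its analogue for $\delta$-interactions on curves is studied in [BHLR].

**Borrowed ideas.** Compressing the resolvent difference to a Landau level, cutting off near $K$, filling in holes and differentiating along a curve all appear in [PR]. The use of multiples of an extremal polynomial, and of polynomials of bounded degree, as test spaces comes from [Pa, FP]. Studying a spectral gap through a quadratic function of the operator is the classical device behind the Temple–Kato inequalities.

## 2. Conventions and standard facts

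By scaling we take $B=2$. Fix $q$, and write $\Lambda=\Lambda_q$, $\lambda_n=\lambda_n^q$ and $\mathcal L=\ker(X_0-\Lambda)$. For an operator $T$ write $T[u]=(Tu,u)$. Let $\|f\|_Y=\sup_Y|f|$, and let $\mathcal P_n$ be the space of polynomials in $z$ of degree at most $n$. Constants $C$ do not depend on $n$ or on the function being estimated.

For a sequence $x_n\ge0$, the upper and lower limits of $(n!x_n)^{1/n}$ do not change if we shift the index of $x_n$ or multiply $x_n$ by a positive constant.

**Landau levels** (recalled, for example, in [FP, §5]). The Fock space $\mathcal F$ consists of the entire functions $f=\sum f_kz^k$ with
$$\|f\|_{\mathcal F}^2=\int_{\mathbb C}|f|^2e^{-|z|^2}=\pi\sum_k k!\,|f_k|^2<\infty .$$
The series shows that $|f(z)|\le e^{|z|^2/2}\|f\|_{\mathcal F}$, and that $\|p'\|^2_{\mathcal F}\le n\|p\|^2_{\mathcal F}$ for $p\in\mathcal P_n$. The $q$-th power of the creation operator gives a unitary map $V:\mathcal F\to\mathcal L$,
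$$Vf=\frac{e^{-|z|^2/2}}{\sqrt{q!}}\Big(f^{(q)}+\sum_{j<q}\binom qj(-\bar z)^{q-j}f^{(j)}\Big).\tag{1}$$

**Capacity** [R, §§5.1, 5.5]. Let $Y$ be an infinite compact set.

* Every monic polynomial $t$ of degree $n$ satisfies $\|t\|_Y\ge(\operatorname{Cap}Y)^n$.
* There are monic polynomials $t_n$ of degree $n$, with zeros in $Y$, such that $\|t_n\|_Y^{1/n}\to\operatorname{Cap}Y$ (the Fekete polynomials).
* Capacity is monotone and is continuous along decreasing sequences of compact sets. Also $\operatorname{Cap}\partial Y=\operatorname{Cap}Y$.

**Local estimates.** Since $h[u]\ge B\|u\|^2$ and $A$ is locally bounded, $h^{1/2}$ dominates the $H^1$ norm on each disc, up to a constant. By Rellich's theorem, restriction from $\mathcal H$ to $L^2$ of a bounded set is therefore compact.

Call a finite measure $\mu$ *admissible* if
$$\int|v|\,d\mu\le C\,h[v]^{1/2}\quad\text{for all smooth }v\in\mathcal H .$$
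Arc length on a Lipschitz arc is admissible. To see this, multiply $v$ by a cutoff and integrate its derivative along the vertical half-lines issuing from the graph.

## 3. Proof of Theorem A

### Step 1. The resolvent difference

Let $G_0=X_0^{-1}$, let $G=X^{-1}\oplus0$ in $L^2(K^c)\oplus L^2(K)$, and let $W=G_0-G$. Fix a real $\chi\in C_0^\infty(\mathbb R^2)$ equal to $1$ near $K$.

**Lemma 1.** *The operator $W$ is nonnegative and compact. For $u\in\mathcal L$ and any admissible measure $\mu$ on $K$,*
$$W[u]\le C\|u\|^2_{\operatorname{supp}\chi},\qquad \int|u|\,d\mu\le C\,W[u]^{1/2}.\tag{2}$$

*Proof.* For $f\in L^2$ and $v\in\mathcal D$ we have $h(G_0f,v)=(f,v)=h(Gf,v)$. So $Gf$ is the $h$-orthogonal projection of $G_0f$ onto $\mathcal D$. Hence
$$W[f]=h(Wf,G_0f)=h[Wf]=\inf_{v\in C_0^\infty(K^c)}h[G_0f-v]\ \ge0.\tag{3}$$
Since $(1-\chi)G_0f\in\mathcal D$, this and the product rule give
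$$W[f]\le h[\chi G_0f]=\operatorname{Re}(f,\chi^2G_0f)+\|(G_0f)\nabla\chi\|^2.\tag{4}$$
If $f$ tends weakly to $0$ along a sequence, the right side tends to $0$ by Rellich's theorem. So $W^{1/2}$ is compact, and hence so is $W$.

For $u\in\mathcal L$ we have $G_0u=u/\Lambda$. The first inequality in (2) then follows from (4). The second follows from (3) and admissibility, because each $v$ in (3) vanishes on $K$. ∎

### Step 2. Reduction to one Landau level

Let $w_1\ge w_2\ge\dots\ge0$ be the min–max values of the compact form $W[u]$ on $\mathcal L$.

**Lemma 2.** *Part (a) holds, and $\Delta_q(K)$ and $\delta_q(K)$ are the upper and lower limits of $(n!w_n)^{1/n}$.*

*Proof.* By Weyl's theorem, $G$ and $G_0$ have the same essential spectrum. Hence so do $X$ and $X_0$. Put
$$T=\Lambda^{-1}-G_0,\qquad S=\Lambda^{-1}-G=T+W,\qquad F_\pm=\pm aS-S^2,$$
where $4a>0$ is the distance from $0$ to the rest of the spectrum of $T$. The positive spectrum of $F_+$ comes from the spectrum of $S$ in $(0,a)$. That of $F_-$ comes from the spectrum of $S$ in $(-a,0)$.

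Write $u=u_0+u_1$ with $u_0\in\mathcal L=\ker T$ and $u_1\perp\mathcal L$. We have $\|Su\|^2\ge\frac12\|Tu\|^2-\|Wu\|^2$, and $a|t|-\frac12t^2\le-4a^2$ for $|t|\ge4a$. Therefore
$$F_\pm[u]\le-4a^2\|u_1\|^2\pm aW[u]+\|Wu\|^2 .$$
Let $\mathcal N$ be the spectral subspace of $W$ for $[0,a/2]$. It has finite codimension $m$. On it, $\|Wu\|^2\le\frac a2W[u]$ and $W[u]\le\frac a2\|u\|^2$. Using also $W[u]\le2W[u_0]+2W[u_1]$, we obtain
$$F_-[u]\le-4a^2\|u_1\|^2-\tfrac a2W[u]\le0\qquad\text{if }u\in\mathcal N,\tag{5}$$
$$F_+[u]\le3aW[u_0]\qquad\text{if }u,u_1\in\mathcal N.\tag{6}$$
Since $Su=Wu$ on $\mathcal L$, we also have
$$F_+[u]=aW[u]-\|Wu\|^2\ge\tfrac a2W[u]\qquad\text{if }u\in\mathcal L\cap\mathcal N.\tag{7}$$

By (5), $S$ has at most $m$ eigenvalues in $(-a,0)$. This completes (a).

Let $\nu_1\ge\nu_2\ge\dots$ be the positive eigenvalues of $F_+$, continued by zeros if necessary. By (6), (7) and min–max,
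$$\nu_{n+2m}\le3a\,w_n,\qquad \nu_n\ge\tfrac a2\,w_{n+m}.$$
For large $n$, and up to a shift of index, the $\nu_n$ are the numbers $s_n(a-s_n)$ with $s_n=\Lambda^{-1}-\lambda_n^{-1}\to0$. These are comparable to $\lambda_n-\Lambda$. ∎

### Step 3. The upper bound

Let $U\subset\{|z|\le\rho\}$ be a compact neighbourhood of $K$, and choose $\chi$ supported in its interior. By (1), (2) and Cauchy's estimates, $W[Vf]\le C\|f\|_U^2$.

Let $t_n$ be the Fekete polynomials of $U$. The functions $f\in\mathcal F$ for which $f/t_n$ is entire form a subspace of codimension $n$. For such $f$ and $n>\rho^2$, the maximum principle for $f/t_n$ in $|z|\le\sqrt n$ gives
$$\|f\|_U\le\|t_n\|_U\,\frac{e^{n/2}}{(\sqrt n-\rho)^n}\,\|f\|_{\mathcal F}.$$
By min–max and Stirling's formula,
$$n!\,w_{n+1}\le C\|t_n\|_U^2\,\frac{n!\,e^n}{(\sqrt n-\rho)^{2n}}=e^{o(n)}(\operatorname{Cap}U)^{2n}.$$
Letting $U$ shrink to $K$ proves (b).

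### Step 4. The lower bound

**Lemma 3.** *Let $\Gamma$ be compact with $c=\operatorname{Cap}\Gamma>0$. Then, uniformly in $p\in\mathcal P_n$,*
$$\|p\|_{\mathcal F}^2\le e^{o(n)}\,n!\,c^{-2n}\|p\|_\Gamma^2 .$$

*Proof.* Let $\Gamma\subset\{|z|\le\rho\}$, and choose $z_0,\dots,z_n\in\Gamma$ maximizing $\prod_{i<j}|z_i-z_j|$. The monic polynomial $\ell_j(z)=\prod_{i\ne j}(z-z_i)$ attains its maximum modulus on $\Gamma$ at $z_j$. So $|\ell_j(z_j)|\ge c^n$, and Lagrange's formula $p=\sum_jp(z_j)\ell_j/\ell_j(z_j)$ gives
$$|p(z)|\le(n+1)\,c^{-n}(|z|+\rho)^n\|p\|_\Gamma .$$
For every $\varepsilon>0$ we have $|z|+\rho\le\max\{(1+\varepsilon)|z|,\ \rho+\rho/\varepsilon\}$. Hence
$$\int_{\mathbb C}(|z|+\rho)^{2n}e^{-|z|^2}\le\pi(1+\varepsilon)^{2n}n!+\pi(\rho+\rho/\varepsilon)^{2n}.$$
Since $\varepsilon$ is arbitrary, this integral is at most $e^{o(n)}n!$. ∎

*Proof of $(*)$.* Replacing $K$ by $\widehat K$ removes a direct summand from $X$, namely the Dirichlet operator on the bounded open set $\widehat K\setminus K$. This summand has compact resolvent, so the sequence $\lambda_n$ is eventually only shifted. We may therefore assume $\Gamma\subset K$. We may also assume $c=\operatorname{Cap}\Gamma>0$.

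Let $\Gamma$ consist of $k$ arcs. Let $E_n$ be the space of $p\in\mathcal P_n$ such that $p,p',\dots,p^{(q)}$ vanish at the initial point of each arc. Then $\dim E_n\ge n+1-k(q+1)$. For $p\in E_n$ put
$$u=V(p')\in\mathcal L .$$
The map $p\mapsto u$ is injective on $E_n$.

Parametrize one of the arcs by arc length $s$, and consider the vector $y=(p,p',\dots,p^{(q)})$ along it. By (1), $|p^{(q+1)}|\le C(|y|+|u|)$ there. Thus
$$y(0)=0,\qquad |dy/ds|\le C(|y|+|u|)\quad\text{a.e.}$$
Gronwall's inequality on each arc, followed by (2), gives
$$\|p\|_\Gamma\le C\int_\Gamma|u|\,ds\le C\,W[u]^{1/2}.$$
By Lemma 3,
$$\|u\|^2=\|p'\|^2_{\mathcal F}\le n\|p\|_{\mathcal F}^2\le e^{o(n)}\,n!\,c^{-2n}\,W[u].$$
Min–max now gives $n!\,w_{n+1-k(q+1)}\ge e^{-o(n)}c^{2n}$, and Lemma 2 gives $(*)$. ∎

For (c), take $\Gamma=\partial O$. It is a finite union of Lipschitz arcs in $\widehat K$, and $\operatorname{Cap}\Gamma=\operatorname{Cap}\overline O\ge\operatorname{Cap}O$. For (d), take $\Gamma=K$ and use (b). **This completes the proof of Theorem A.**

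## 4. Arbitrary compact sets: proof of Theorem B

A general compact set need not contain an arc, so we replace Gronwall's inequality by an estimate for Wronskians. By (b), we may assume $\operatorname{Cap}K>0$.

### 4.1. Potential theory

A compact set $\Gamma$ of positive capacity is *regular* if the unbounded component of its complement is regular for the Dirichlet problem. Ancona's theorem [A] says that for each $\eta>0$ there is a regular compact $\Gamma\subset K$ with $\operatorname{Cap}(K\setminus\Gamma)<\eta$. For $d>\operatorname{diam}K$, the set function $1/\log(d/\operatorname{Cap})$ is subadditive on Borel subsets of $K$ [R, Theorem 5.1.4]. Hence $\operatorname{Cap}\Gamma\to\operatorname{Cap}K$ as $\eta\to0$.

For the limit formula it therefore suffices to prove $\delta_q(K)\ge c^2$, where $\Gamma\subset K$ is regular and $c=\operatorname{Cap}\Gamma$.

Let $\mu$ be the equilibrium measure of $\Gamma$, and put
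$$g(z)=\int\log|z-\zeta|\,d\mu(\zeta)-\log c .$$
This Green function is continuous and subharmonic on $\mathbb C$. It vanishes on $\widehat\Gamma$, and it is positive and harmonic on $\Omega=\mathbb C\setminus\widehat\Gamma$. The measure $\mu$ is the harmonic measure of $\Omega\cup\{\infty\}$ at $\infty$. For these facts see [R, Chapters 3–4]. We need two consequences.

First, *$\mu$ is admissible.* A locally bounded subharmonic function has its gradient in $L^2_{\rm loc}$, and $\Delta g=2\pi\mu$. So
$$2\pi\int|v|\,d\mu=-\int\nabla g\cdot\nabla(\chi|v|)\le C\,h[v]^{1/2}.$$

Second, for $\varepsilon>0$ the set $\Gamma_\varepsilon=\{g\le\varepsilon\}$ is a compact neighbourhood of $\Gamma$, and the Bernstein–Markov inequality
$$\|p\|_{\Gamma_\varepsilon}\le C_\varepsilon e^{\varepsilon n}\int|p|\,d\mu,\qquad p\in\mathcal P_n,\tag{8}$$
holds. Indeed, $|p|e^{-ng}$ is bounded and subharmonic in $\Omega$. It is therefore at most the harmonic function $H$ on $\Omega\cup\{\infty\}$ with boundary values $|p|$. On $\{g=\varepsilon\}$, Harnack's inequality gives $H\le C_\varepsilon H(\infty)=C_\varepsilon\int|p|\,d\mu$. The maximum principle for $p$ then gives (8).

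### 4.2. Wronskians

Write $\operatorname{Wr}(f_0,\dots,f_q)=\det(f_j^{(i)})_{0\le i,j\le q}$. By (1), row operations give
$$\operatorname{Wr}(f_0,\dots,f_q)=\sqrt{q!}\;e^{|z|^2/2}\det\big(f_j,\ f_j',\ \dots,\ f_j^{(q-1)},\ Vf_j\big)_{0\le j\le q}.\tag{9}$$
So the Wronskian is small wherever all the $Vf_j$ are small. The next lemma bounds it from below; for a related estimate see [EXZ, Proposition 2.2]. Write $|f|_r=\max_{|z|\le r}|f(z)|$.

**Lemma 4.** *For each $k\ge1$ there is $b_k\ge0$ with the following property. Let $R=20^k$ and $M\ge2$. Let $E$ be a $k$-dimensional space of polynomials such that $|f|_R\le M|f|_1$ for all $f\in E$. Then $E$ has a basis satisfying*
$$\prod_{j=1}^k|f_j|_1\le M^{b_k}\,|\operatorname{Wr}(f_1,\dots,f_k)|_R .$$

*Proof.* We use Cartan's minimum modulus theorem [L, Chapter I, Theorem 11] in the following form. There is an absolute constant $\beta$ such that, if $\psi$ is entire, $|\psi(0)|=1$ and $|\psi|_{6e}\le M$, then $|\psi|\ge M^{-\beta}$ in $|z|\le3$ outside discs whose radii sum to at most $1/4$.

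The case $k=1$ is trivial, so let $k\ge2$ and argue by induction. Write $x\preceq y$ if $x\le M^by$ with $b$ depending only on $k$. Since $M\ge2$, this notation absorbs constants depending on $k$.

Choose $\phi\in E$ with $|\phi|_1=1$. Apply Cartan's theorem about a point of the closed unit disc where $|\phi|=1$. Some circle $|z|=r$ with $1\le r\le2$ misses the exceptional discs, and $|\phi|\ge M^{-\beta}$ on it.

Let $E_0=\{f\in E:f(r)=0\}$, so that $E=\mathbb C\phi\oplus E_0$. For $f\in E_0$ put
$$\tilde f=\phi f'-\phi'f=\phi^2(f/\phi)' .$$
Integrating $(f/\phi)'$ along the circle from the point $r$ gives $|f|_1\le|f|_r\preceq|\tilde f|_2$. Cauchy's estimates give $|\tilde f|_{R-1}\preceq|f|_1$.

Since $2\cdot20^{k-1}\le R-1$, the functions $\tilde f(2z)$ form a $(k-1)$-dimensional space that satisfies the hypothesis with $M$ replaced by a fixed power of $M$. By induction, $E_0$ has a basis $f_2,\dots,f_k$ with
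$$\prod_{j\ge2}|f_j|_1\preceq\prod_{j\ge2}|\tilde f_j|_2\preceq|\operatorname{Wr}(\tilde f_2,\dots,\tilde f_k)|_R .$$
Multiplying $l$ functions by a common factor multiplies their Wronskian by the $l$-th power of that factor. Hence
$$\operatorname{Wr}(\tilde f_2,\dots,\tilde f_k)=\phi^{2k-2}\operatorname{Wr}(1,f_2/\phi,\dots,f_k/\phi)=\phi^{k-2}\operatorname{Wr}(\phi,f_2,\dots,f_k).$$
As $|\phi|_R\le M$, the basis $\phi,f_2,\dots,f_k$ has the required property. ∎

### 4.3. The lower bound

Fix $\varepsilon>0$. Constants may now depend on $\varepsilon$. Cover $\Gamma$ by open discs $D_1,\dots,D_N$ whose concentric $20^{q+1}$-fold enlargements lie in $\Gamma_\varepsilon$. Put
$$\|p\|_*^2=\sum_{i=1}^N\int_{D_i}|p|^2 .$$
Cauchy's estimates give
$$\|p^{(j)}\|_\Gamma\le C\|p\|_*,\qquad 0\le j\le q.\tag{10}$$

For $n\ge Nq$, let $\tau_n^2$ be the $(Nq+1)$-th smallest eigenvalue of the form $W[Vp]$ on $(\mathcal P_n,\|\cdot\|_*)$. We claim that
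$$\tau_n\ge C^{-1}e^{-b\varepsilon n},\qquad b=b_{q+1}+q+1.\tag{11}$$

Let $E$ be the span of the first $Nq+1$ eigenvectors, so that $W[Vp]\le\tau_n^2\|p\|_*^2$ on $E$. There are a disc $D=D_i$ and a subspace $E'\subset E$ of dimension $q+1$ such that
$$\int_D|p|^2\ge\frac1N\|p\|_*^2\quad\text{for }p\in E' .$$
Otherwise, for each $i$, the strict reverse inequality would hold for all nonzero $p$ in a subspace of $E$ of codimension at most $q$. These $N$ subspaces would share a nonzero element, and summing over $i$ would give $\|p\|_*^2<\|p\|_*^2$.

For $p\in E'$ we thus have $\|p\|_*\le C\|p\|_D$. By (8) and (10), it follows that $\|p\|_{\Gamma_\varepsilon}\le Ce^{\varepsilon n}\|p\|_D$. Apply Lemma 4, rescaled to $D$, with $M=Ce^{\varepsilon n}$. It gives $p_0,\dots,p_q\in E'$ with $\|p_j\|_*=1$ whose Wronskian $P\in\mathcal P_{(q+1)n}$ satisfies
$$\|P\|_{\Gamma_\varepsilon}\ge C^{-1}e^{-b_{q+1}\varepsilon n}.$$
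On the other hand, (9) and (10) give $|P|\le C\sum_j|Vp_j|$ on $\Gamma$. By (8) and (2),
$$\|P\|_{\Gamma_\varepsilon}\le Ce^{(q+1)\varepsilon n}\sum_j\int|Vp_j|\,d\mu\le Ce^{(q+1)\varepsilon n}\tau_n .$$
These two estimates prove (11).

Now consider the span of all the eigenvectors except the first $Nq$. It has dimension $n+1-Nq$. On it, (10) and Lemma 3 give
$$W[Vp]\ge\tau_n^2\|p\|_*^2\ge\tau_n^2\,e^{-o(n)}\frac{c^{2n}}{n!}\,\|Vp\|^2 .$$
By min–max, (11) and Lemma 2, $\delta_q(K)\ge e^{-2b\varepsilon}c^2$. Since $b$ depends only on $q$, letting $\varepsilon\to0$ gives $\delta_q(K)\ge c^2$. This proves the limit formula.

### 4.4. Finite multiplicity

In the notation of Lemma 2, $\ker(X-\Lambda)=\ker S$. If $u\in\ker S\cap\mathcal N$, then $F_-[u]=0$, so (5) forces $u\in\mathcal L$ and $W[u]=0$. Write $u=Vf$. By (2), $Vf$ vanishes on $\operatorname{supp}\mu$. This compact set is infinite, because $\mu$ has finite energy.

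By (9), the Wronskian of any $q+1$ such functions $f$ vanishes on $\operatorname{supp}\mu$. Being entire, it vanishes identically, so these entire functions are linearly dependent. Thus $\dim(\ker S\cap\mathcal N)\le q$, and $\dim\ker(X-\Lambda)\le q+m$. This completes the proof of Theorem B. ∎
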